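\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\BK}{\mathcal{BK}}
\newcommand{\Trap}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\smallskip}

\title[The critical bias in supercritical percolation]{A short proof of the sharp phase transition for the speed of biased random walk in supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fribergh and Hammond proved that biased random walk on the infinite cluster of supercritical bond percolation on $\Z^d$ has positive speed below an explicit critical bias and zero speed above it. We give a short proof of this theorem for every $d\ge2$, every $p>p_c$ and every direction of the bias. The proof includes the existence of the exponent that determines the critical bias.

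The coarse-graining constructions of the original proof are replaced by two explorations. One limits the lateral motion of the walk, and the other finds a bottleneck of bounded size in a deep trap. Ornstein--Zernike theory is not needed.
\end{abstract}

\maketitle

\section{Introduction}

A particle that is pushed through a disordered medium may be slowed down by the push itself. The field drives it into dead ends, and the stronger the field, the longer the particle needs to back out of them. The standard model for this effect is the biased random walk on the infinite cluster of supercritical percolation. Barma and Dhar~\cite{BD} predicted that its speed vanishes beyond a finite critical bias. On Galton--Watson trees, where dead ends are independent and easy to recognize, this was proved by Lyons, Pemantle and Peres~\cite{LPP}. On the lattice, Berger, Gantert and Peres~\cite{BGP} (for $d=2$) and Sznitman~\cite{Sz} (for $d\ge2$) showed that the speed is positive for weak bias and zero for strong bias. Fribergh and Hammond~\cite{FH} then proved that a single value separates the two regimes, and they identified that value. See~\cite{BF} for a survey.

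Most of the proof in~\cite{FH} is devoted to two tasks. The first is to show that the walk leaves a large box in the direction of the bias. For this, the cluster is decomposed into a backbone and traps by means of a renormalized oriented percolation. The second is to show that a deep trap has the same exponential cost as a long dead end with a single entrance. This uses a coarse-grained trap surface when $d\ge3$ and Ornstein--Zernike theory when $d=2$. The later work that we know of builds on~\cite{FH} rather than reproving it: see~\cite{BC} for fluctuations of the walk, and~\cite{AK,FH26} for the fine structure of long finite clusters.

The purpose of this article is to show that both tasks have short solutions. Our inputs are Sznitman's directional transience and law of large numbers, which already underlie the statement of the theorem, and the textbook results listed in Section~\ref{s:quoted}. No result of~\cite{FH} is used.

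\subsection{The model}

Fix $d\ge2$ and $p\in(p_c(d),1)$, and let $P_p$ be the law of Bernoulli bond percolation $\omega$ on $\Z^d$. We write $K(x)$ for the open cluster of $x$ and $K_\infty$ for the almost surely unique infinite cluster. Set $\I=\{0\in K_\infty\}$ and $\mathbf P_p=P_p[\,\cdot\mid\I]$.

Fix $\lambda>0$ and a unit vector $\vec\ell\in\R^d$, and call $h(x)=x\cdot\vec\ell$ the \emph{level} of $x$. Each open edge $[x,y]$ is given the conductance $e^{\lambda(h(x)+h(y))}$. The biased walk $(X_n)$ starts at $0$ and at each step crosses an incident open edge, chosen with probability proportional to its conductance. At an isolated vertex it stays put. Its annealed law, with $\omega$ sampled from $\mathbf P_p$, is denoted by $\PR_p$.

By the symmetries of the lattice, we assume throughout that the coordinates of $\vec\ell$ satisfy $\ell_1\ge\dots\ge\ell_d\ge0$. The levels of two neighbors then differ by at most $\ell_1=h(e_1)\in(0,1]$.

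\subsection{Results}

Sznitman~\cite[Theorems 1.2 and 3.4]{Sz} proved that, for every $\lambda>0$, there is a deterministic $v\in\R^d$ such that
\begin{equation}\label{e:sz}
h(X_n)\to\infty\quad\text{and}\quad X_n/n\to v,\qquad\PR_p\text{-almost surely.}
\end{equation}

For real $n\ge0$, let $K_n(x)$ be the open cluster of $x$ in the half-space $\{h\ge h(x)-n\}$. The backtrack function of~\cite{FH} is
\[
\BK(x)=\min\{n\ge0:\ K_n(x)\text{ is infinite}\}\quad\text{for }x\in K_\infty,
\]
with $\BK(x)=0$ for $x\notin K_\infty$. It is the least distance that an infinite self-avoiding open path from $x$ must travel against the bias. (The minimum is attained by compactness, and $\min\emptyset=\infty$.) We prove the following two statements, which are Proposition~1.1 and Theorem~1.2 of~\cite{FH}.

\begin{proposition}\label{p:zeta}
There is $\zeta=\zeta(p,\vec\ell,d)\in(0,\infty)$ such that
\[
\lim_{n\to\infty}n^{-1}\log\mathbf P_p[\BK(0)>n]=-\zeta .
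\]
\end{proposition}

\begin{theorem}\label{t:main}
Let $d\ge2$ and $p>p_c$, and put $\lambda_c=\zeta/2$.
\begin{enumerate}
\item If $\lambda<\lambda_c$, then $v\cdot\vec\ell>0$.
\item If $\lambda>\lambda_c$, then $v=0$.
\end{enumerate}
\end{theorem}

As in~\cite{FH}, the value $\lambda=\lambda_c$ is not covered. That paper also contains a central limit theorem and a computation of the sub-ballistic displacement exponent. These are separate results, which we do not revisit.

\subsection{Traps and dead ends}\label{s:traps}

Two percolation events govern the proof. The first says that the origin lies in a trap of depth $n$, of arbitrary shape:
\[
\Trap_n=\{K_n(0)\text{ is finite and }K_n(0)\ne K(0)\}.
\]
It contains the event $\{\BK(0)>n\}$. The second describes a long finite cluster. For $y\in\Z^d$, let
\[
F_y=\big\{K(e_1)\text{ is finite, contains }y-e_1,\text{ and lies in }\{\ell_1\le h\le h(y)-\ell_1\}\big\},
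\]
and put $\phi(y)=P_p[F_y]$. Note that $\phi(y)>0$ forces $h(y)\ge2\ell_1$.

Let $F'_y$ be the set of configurations obtained from those of $F_y$ by opening the edge $[0,e_1]$. On $F'_y$ the former cluster of $e_1$ is a \emph{dead end}, joined to the rest of the graph only by this edge. Both $F_y$ and $F_y'$ depend only on the edges that have an endpoint in $\{\ell_1\le h\le h(y)-\ell_1\}$, and $P_p[F_y']\ge p\,\phi(y)$.

The next result says that general traps are no cheaper than dead ends.

\begin{proposition}\label{p:perc}
There is $\zeta\in(0,\infty)$ with the following two properties.
\begin{enumerate}
\item $\limsup_{n\to\infty}n^{-1}\log P_p[\Trap_n]\le-\zeta$.
\item For each $\epsilon>0$ there is $y\in\Z^d$ with $h(y)>0$ such that $\phi(ky)\ge e^{-(\zeta+\epsilon)kh(y)}$ for all integers $k\ge1$.
\end{enumerate}
Moreover, Proposition~\ref{p:zeta} holds with this value of $\zeta$.
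\end{proposition}

\subsection{The argument and its sources}

A trap of depth $n$ occurs with probability about $e^{-\zeta n}$ and holds the walk for a mean time of about $e^{2\lambda n}$, so the threshold should be $2\lambda=\zeta$. For zero speed, we simply compute the mean time spent in a dead end. For positive speed, we show that a regeneration block fits in a box whose size has all moments, and we apply H\"older's inequality. The two difficulties mentioned above are handled as follows.

\emph{Lateral motion.} Call a vertex an outlet if a short open path leads from it, without backtracking, to the far side of a given slab. A Poincar\'e inequality shows that the walk visits only polynomially many outlets before it leaves the slab. On the other hand, each new lateral record of the walk faces an unexplored half-space, and so it is an outlet with probability bounded below. The walk therefore cannot set many records. This requires no information about the geometry of the set of outlets or of its complement.

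\emph{Bottlenecks.} For $d\ge3$ we explore a trap slab by slab. If it enters a slab at many points, then it is very likely to meet an infinite cluster of that slab, which a trap cannot do. If it enters at few points, then it can be sealed at bounded cost. For $d=2$ we build a dual circuit along a rectangle, using only Harris' inequality.

Several ingredients are borrowed. From~\cite{FH} come the use of dead ends with one entrance, their concatenation, the plan of sealing a trap at a narrow place, and the BK bound in the plane. So does the important idea of proving a spectral gap for the walk observed only on a good set. Spectral estimates by paths were used for this model in~\cite{Sz}. The regeneration argument is a version of that of Sznitman and Zerner~\cite{SZ}. Exploration by slabs goes back to Chayes, Chayes and Newman~\cite{CCN}. The alternative between few and many boundary points is familiar from Grimmett and Marstrand~\cite{GM}, and its role for long finite clusters is discussed in~\cite{FH26}. Much sharper planar estimates than ours are proved in~\cite{CIL}. Our contribution is the way the two explorations are used, and the resulting short route to the theorem.

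\subsection{Organization of the paper}

Section~\ref{s:notation} sets up the notation and a convenient time change of the walk. Section~\ref{s:lower} gives the lower bound on hitting times that yields zero speed. Section~\ref{s:regen} bounds the mean regeneration time, and Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}. The estimates on exit times and on lateral motion used in Section~\ref{s:regen} are proved in Sections~\ref{s:time} and~\ref{s:lateral}. Section~\ref{s:perc} proves Propositions~\ref{p:zeta} and~\ref{p:perc}, and is independent of Sections~\ref{s:lower}--\ref{s:lateral}.

\section{Notation and preliminaries}\label{s:notation}

We write $\Lambda_r=[-r,r]^d\cap\Z^d$ and $\Z_+=\{0,1,\dots\}$. The translate of a percolation event $E$ by $x$ is $x+E$. The positive constants $c$ and $C$ may depend on $d,p,\lambda,\vec\ell$ and may change from one occurrence to the next.

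\subsection{Quoted results}\label{s:quoted}

Besides~\eqref{e:sz} and the Harris and BK inequalities, we use the following facts.

\begin{itemize}
\item[(A)] (\cite{GM}; \cite[Theorem 7.2]{Gr}.) Let $\mathbb F\subseteq\Z^d$ be infinite and connected, with $p_c(\mathbb F)<1$. Then, for $p>p_c(d)$, there is an integer $k\ge1$ such that percolation restricted to $2k\mathbb F+\Lambda_k$ has an infinite cluster with positive probability.
\item[(B)] (\cite{CCN,GM}; \cite[Theorems 8.18 and 8.21]{Gr}.) For $p>p_c(d)$,
\[
P_p[K(0)\text{ is finite and }K(0)\not\subseteq\Lambda_r]\le Ce^{-cr}.
\]
\item[(C)] (\cite[Theorems 5.4 and 11.11]{Gr}.) If $d=2$ and $p>p_c$, then the radius of the open dual cluster of a dual vertex has an exponential tail. Here a dual edge is open when the edge that it crosses is closed.
\item[(D)] (Carne--Varopoulos; \cite[Theorem 13.4]{LP}.) A Markov chain with reversible measure $\pi$ has $n$-step transition probabilities
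\[
p_n(x,y)\le2\big(\pi(y)/\pi(x)\big)^{1/2}e^{-d(x,y)^2/2n},
\]
where $d(\cdot,\cdot)$ is the distance in the graph of allowed transitions.
\end{itemize}

For $\mathbb F=\Z_+^d$, the set in (A) is a translate of $\Z_+^d$. Hence, by Harris' inequality,
\begin{equation}\label{e:orthant}
\theta_+:=P_p[0\text{ is connected to infinity within }\Z_+^d]>0 .
\end{equation}

\subsection{The blind walk}

We work with the time change of $X$ known as the blind ant. Let $\xi_0,\xi_1,\dots$ be independent \emph{proposals}, independent of $\omega$, whose law $\mu$ on $\{\pm e_1,\dots,\pm e_d\}$ gives $e$ a weight proportional to $e^{\lambda h(e)}$. Put $Z_0=0$. Let $Z_{t+1}=Z_t+\xi_t$ if the edge $[Z_t,Z_t+\xi_t]$ is open, and let $Z_{t+1}=Z_t$ otherwise.

Deleting the pauses of $Z$ produces the walk $X$. Thus $Z_t=X_{N_t}$, where $N_t\le t$ counts the moves. On $\I$, each proposal is accepted with conditional probability at least $\min\mu$, so that $\liminf N_t/t>0$ almost surely.

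We write $\PR$ for the joint law of $\omega$ and the proposals, \emph{without} conditioning on $\I$. We write $P^\omega_x$ for the law of $Z$ in the configuration $\omega$ when started at $x$, and $P$ for its transition operator. The chain $Z$ is reversible with respect to $m(x)=e^{2\lambda h(x)}$, and an open edge $[x,x+e]$ has conductance $w([x,x+e])=m(x)\mu(e)$.

Let $T_U$ be the exit time of $Z$ from a set $U$. Let $G_U(x,y)$ be the mean number of visits to $y$ before $T_U$ under $P_x^\omega$. Reversibility and the strong Markov property give
\begin{equation}\label{e:rev}
m(x)G_U(x,y)=m(y)G_U(y,x),\qquad G_U(x,y)\le G_U(y,y).
\end{equation}

The advantage of $Z$ is that it examines only the edges that it tries to cross. The \emph{history} up to time $t$ consists of $Z_0,\dots,Z_t$ and $\xi_0,\dots,\xi_{t-1}$.

\begin{lemma}\label{l:fresh}
Let $u\in\R^d\setminus\{0\}$. Let $S$ be a stopping time of the history such that, when $S<\infty$, we have $Z_t\cdot u<Z_S\cdot u$ for all $t<S$. On $\{S<\infty\}$, condition on the history up to time $S$ and on all edges with an endpoint in $\{x:x\cdot u<Z_S\cdot u\}$. Then the remaining edges and the proposals $\xi_S,\xi_{S+1},\dots$ are independent and have their original laws.
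\end{lemma}

\begin{proof}
Every edge examined before time $t$ has an endpoint among $Z_0,\dots,Z_{t-1}$. Hence the event $\{S=t,\,Z_t=y\}$, and the history on this event, are determined by $\xi_0,\dots,\xi_{t-1}$ and the edges with an endpoint in $\{x:x\cdot u<y\cdot u\}$.
\end{proof}

We will twice perform identical trials at an increasing sequence of such times, where the outcome of each trial is part of the conditioning at the next time. If one of the times is infinite, we replace that trial and the later ones by independent copies. With this convention, Lemma~\ref{l:fresh} shows that the outcomes are independent and identically distributed.

\subsection{Ladder times}

Define $S_0=0$ and
\[
S_{k+1}=\inf\{t>S_k:\ h(Z_t)\ge h(Z_{S_k})+1\},\qquad\beta=\inf\{t\ge0:\ h(Z_t+\xi_t)<0\}.
\]
Thus $\beta$ is the first time that the walk tries to leave $\{h\ge0\}$. We have
\begin{equation}\label{e:ladder}
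h(Z_t)\le2k\ \text{ for }t\le S_k,\qquad h(Z_{S_k})\ge k\ \text{ if }S_k<\infty .
\end{equation}
Let $\theta_t$ be the shift that recenters $\omega$ at $Z_t$ and discards the first $t$ proposals. Then $S_{k+j}=S_k+S_j\circ\theta_{S_k}$.

Call a random variable \emph{forward} if it is a function of the proposals and of the edges with both endpoints in $\{h\ge0\}$. The time $\beta$ and the trajectory $(Z_t)_{t\le\beta}$ are forward. Lemma~\ref{l:fresh} applies to $S_k$ with $u=\vec\ell$, and gives the following.

\begin{lemma}\label{l:forward}
Let $Y$ be forward. On $\{S_k<\infty\}$, and conditionally on the history up to time $S_k$, the variable $Y\circ\theta_{S_k}$ has the law of $Y$.
\end{lemma}

\section{Lower bound on the ladder times}\label{s:lower}

\begin{proposition}\label{p:slow}
If $2\lambda>\zeta$, then $S_n/n\to\infty$, $\PR$-almost surely.
\end{proposition}

\begin{proof}
Fix $y$ with $\phi(y)>0$, and put $N=\lceil h(y)\rceil$ and $\sigma=\min(\beta,S_N)$. The variable $\sigma$ is forward. By Lemma~\ref{l:forward} and our convention on trials, the variables $\sigma\circ\theta_{S_{iN}}$, $i\ge0$, are independent copies of $\sigma$. The sum of the first $i$ of them is at most $S_{iN}$. The strong law of large numbers gives
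\begin{equation}\label{e:slln}
\liminf_{n\to\infty}S_n/n\ge\ES[\sigma]/N\qquad\text{almost surely.}
\end{equation}

Suppose that $F'_y$ occurs, with dead end $U$, and that $\xi_0=e_1$. Then $Z_1=e_1$. Since $U\subseteq\{\ell_1\le h<N\}$, neither $\beta$ nor $S_N$ occurs while the walk remains in $U$. A walk started at $y-e_1$ must visit $e_1$ in order to leave $U$, so $G_U(y-e_1,e_1)\ge1$. By~\eqref{e:rev},
\[
E^\omega_{e_1}[T_U]\ge G_U(e_1,y-e_1)\ge\frac{m(y-e_1)}{m(e_1)}\ge c\,e^{2\lambda h(y)}.
\]
Consequently $\ES[\sigma]/N\ge c\,\phi(y)e^{2\lambda h(y)}/h(y)$, where $c$ does not depend on $y$. By Proposition~\ref{p:perc}(2), this is unbounded in $y$ when $2\lambda>\zeta$. The claim follows from~\eqref{e:slln}.
\end{proof}

\section{The first regeneration time}\label{s:regen}

\subsection{Definitions and statements}

Let
\[
D=\{\beta=\infty,\text{ and }S_k<\infty\text{ for all }k\}.
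\]
On $D$ the walk is unbounded, so $\I$ occurs. Call $k$ a \emph{regeneration index} if $S_k<\infty$ and $D$ occurs after the shift $\theta_{S_k}$. Let $\nu$ be the least regeneration index $k\ge1$, and put $\tau=S_\nu$. Both are infinite if there is no such index. The variables $\one_D$ and $\tau\one_D$ are forward.

\begin{theorem}\label{t:regen}
We have $\PR[D]>0$. If $2\lambda<\zeta$, then $\ES[\tau;D]<\infty$.
\end{theorem}

The proof uses three estimates. The first two are proved in Section~\ref{s:time} and the third in Section~\ref{s:lateral}. We set $\alpha=2d+5$.

\begin{lemma}\label{l:green}
If $U$ is finite, $x\in U$ and $K_b(x)$ is infinite, then $G_U(x,x)\le C|U|e^{2\lambda b}$.
\end{lemma}

\begin{lemma}\label{l:time}
If $2\lambda<\zeta$, then there is $s\in(1,2]$ such that $\ES[T_U^s;\I]\le C|U|^{2s}$ for every finite set $U\ni0$.
\end{lemma}

\begin{proposition}\label{p:lateral}
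For every $\lambda>0$ and every integer $L\ge1$,
\[
\PR\big[Z\text{ leaves }\Lambda_{L^\alpha}\text{ strictly before it leaves }\{0\le h\le L\}\big]\le Ce^{-cL}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{t:regen}}\mbox{}

\step{Step 1: The event $D$ has positive probability.}

By~\eqref{e:sz}, on $\I$ the sequence $h(X_n)$ tends to infinity and so attains its minimum. There are countably many possible times and places for this minimum. The Markov property and translation invariance therefore show that the event
\[
D'=\{h(X_n)\ge0\text{ for all }n,\text{ and }h(X_n)\to\infty\}
\]
has positive $\PR$-probability. On $D'$, only finitely many $n$ satisfy $h(X_n)<1$. Given $\omega$ and $X$, the numbers of pauses that $Z$ makes at $X_0,X_1,\dots$ are independent, and each is zero with positive probability. So, with positive probability, $D'$ occurs and $Z$ never pauses in $\{h<1\}$. In that case $D$ occurs.

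\step{Step 2: A late failure is unlikely.}

For $j\ge1$, let $W_j=\{S_{j-1}\le\beta<S_j\}$ and $q_j=\PR[W_j]$. The event $W_j$ is forward. We claim that
\begin{equation}\label{e:qj}
q_j\le Ce^{-cj}.
\end{equation}
We may assume that $j\ge4$. Put $U=\Lambda_{(2j)^\alpha}$. On $W_j$, the walk stays in $\{0\le h\le2j\}$ up to time $\beta$. By Proposition~\ref{p:lateral}, it also stays in $U$ up to that time, except on an event of probability at most $Ce^{-cj}$. Moreover $h(Z_{S_{j-1}})\ge j-1$ and $h(Z_\beta)<1$. Hence
\[
q_j\le Ce^{-cj}+\sum_{x,y}\ES\big[P^\omega_x[Z\text{ visits }y\text{ before }T_U]\big],
\]
where the sum is over $x,y\in U$ with $h(x)\ge j-1$ and $h(y)<1$.

Fix such a pair. The inner probability vanishes unless $y\in K(x)$. If $y\in K(x)$ and $K_{j/2}(x)$ is finite, then $x+\Trap_{j/2}$ occurs, because $h(y)<h(x)-j/2$. By Proposition~\ref{p:perc}(1), this has probability at most $Ce^{-cj}$. If instead $K_{j/2}(x)$ is infinite, then~\eqref{e:rev} and Lemma~\ref{l:green} bound the inner probability by
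\[
G_U(x,y)\le\frac{m(y)}{m(x)}\,G_U(x,x)\le C|U|\,e^{-2\lambda(j-2)}e^{\lambda j}.
\]
Since $|U|$ is polynomial in $j$, this proves~\eqref{e:qj}.

\step{Step 3: The index $\nu$ has all moments.}

On $D$ we search for a regeneration index, starting with $k_0=1$. If $k_i$ is not one, then $W_j$ occurs after the shift $\theta_{S_{k_i}}$ for exactly one value $j=j_{i+1}$. We then try $k_{i+1}=k_i+j_{i+1}$. This failure is determined by the history up to time $S_{k_{i+1}}$. By Lemma~\ref{l:forward}, the probability that $D$ occurs and that the first $i$ attempts fail, with given values $j_1,\dots,j_i$, is at most $q_{j_1}\cdots q_{j_i}$.

By Step~1, $q:=\sum_jq_j=\PR[\beta<\infty]<1$. So the search ends almost surely on $D$. For every $a\ge1$, convexity and~\eqref{e:qj} give
\[
\ES[(\nu-1)^a;D]\le\sum_{i\ge1}\sum_{j_1,\dots,j_i}(j_1+\dots+j_i)^a\,q_{j_1}\cdots q_{j_i}\le\sum_{i\ge1}i^aq^{i-1}\sum_{j\ge1}j^aq_j<\infty .
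\]

\step{Step 4: Conclusion.}

On $D$, let $\chi$ be the least integer $L\ge1$ such that $Z_t\in\Lambda_{L^\alpha}$ for all $t\le\tau$. If $D$ occurs and $\nu\le L/2$, then by~\eqref{e:ladder} the walk stays in $\{0\le h\le L\}$ up to time $\tau$. Proposition~\ref{p:lateral} therefore gives
\[
\PR[D,\chi>L]\le\PR[D,\nu>L/2]+Ce^{-cL}.
\]
By Step~3, this decays faster than any power of $L$. When $\chi=L$, we have $\tau\le T_{\Lambda_{L^\alpha}}$. If $2\lambda<\zeta$, then H\"older's inequality and Lemma~\ref{l:time} yield
\[
\ES[\tau;D]\le\sum_{L\ge1}\ES\big[T_{\Lambda_{L^\alpha}};D,\chi=L\big]\le\sum_{L\ge1}CL^{2d\alpha}\,\PR[D,\chi=L]^{1-1/s}<\infty .
\]
This completes the proof.\qed

\section{The proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
On $D$, the index $0$ is a regeneration index. Splitting the time interval $[0,S_n]$ at the regeneration indices, we find that on $D$
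\[
S_n\le\sum_{k=0}^{n-1}(\tau\one_D)\circ\theta_{S_k}.
\]
Lemma~\ref{l:forward} then gives $\ES[S_n;D]\le n\,\ES[\tau;D]$. By Theorem~\ref{t:regen} and Fatou's lemma, $\liminf S_n/n<\infty$ almost surely on $D$, and $D$ has positive probability. The walk $X$ reaches a level of at least $n$ at time $N_{S_n}\le S_n$. Hence $v\cdot\vec\ell\ge\limsup n/S_n>0$ almost surely on $D$. Since $v$ is deterministic, $v\cdot\vec\ell>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Proposition~\ref{p:slow} and~\eqref{e:ladder} imply that $\limsup h(Z_t)/t\le0$ almost surely. Since $Z_t=X_{N_t}$ and $\liminf N_t/t>0$ on $\I$, it follows that $v\cdot\vec\ell\le0$.

Suppose that $v\ne0$. On $K_\infty$, the reversible measure of $X$ is within constant factors of $e^{2\lambda h}$, and the graph distance is at least the Euclidean distance. So, for $0<\epsilon<|v|$, the bound (D) gives
\[
\PR_p\big[|X_n-nv|\le\epsilon n\big]\le Cn^d\exp\big(\lambda\epsilon n-(|v|-\epsilon)^2n/2\big).
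\]
For small $\epsilon$ this tends to zero, which contradicts~\eqref{e:sz}.
\end{proof}

\section{Time spent in a finite set}\label{s:time}

Let $\langle\cdot,\cdot\rangle$ be the inner product of $\ell^2(m)$. For finitely supported $f$, the Dirichlet form of $Z$ is
\[
\mathcal E(f)=\langle f,(I-P)f\rangle=\sum_{e\text{ open}}w(e)(\nabla_ef)^2,
\]
where $\nabla_ef$ is the difference of the values of $f$ at the endpoints of $e$.

Let $\gamma$ be a self-avoiding open path of $|\gamma|$ edges that starts at $x$, stays in $\{h\ge h(x)-b\}$, and ends at a zero of $f$. Each of its edges satisfies $w(e)\ge c\,m(x)e^{-2\lambda b}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:path}
m(x)f(x)^2\le C|\gamma|\,e^{2\lambda b}\sum_{e\in\gamma}w(e)(\nabla_ef)^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:green}]
The function $f=G_U(\cdot,x)$ is finite, because $K(x)\not\subseteq U$. It vanishes off $U$ and satisfies $(I-P)f=\one_{\{x\}}$ on $U$. Hence $\mathcal E(f)=m(x)f(x)$. Take a self-avoiding open path from $x$ in $K_b(x)$, stopped when it first leaves $U$. It has at most $|U|$ edges, so~\eqref{e:path} gives $m(x)f(x)^2\le C|U|e^{2\lambda b}m(x)f(x)$.
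\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:time}]
Choose $s\in(1,2]$ with $2\lambda s<\zeta$. Since $\{\BK(0)>n\}\subseteq\Trap_n$, Proposition~\ref{p:perc}(1) shows that $e^{2\lambda\BK(0)}\in L^s(P_p)$. By~\eqref{e:rev} and Lemma~\ref{l:green}, every $x\in K_\infty$ satisfies
\[
E^\omega_x[T_U]\le\sum_{y\in U\cap K_\infty}G_U(y,y)\le M:=C|U|\sum_{y\in U}e^{2\lambda\BK(y)}.
\]
We have $T_U^2\le2\sum_{t<T_U}(T_U-t)$, so the Markov property gives $E_0^\omega[T_U^2]\le2M^2$ on $\I$. By Jensen's inequality, $E_0^\omega[T_U^s]\le2M^s$ on $\I$. Finally, $\|M\|_{L^s(P_p)}\le C|U|^2$ by Minkowski's inequality and translation invariance.
\end{proof}

\section{Lateral exit from a slab}\label{s:lateral}

Here we prove Proposition~\ref{p:lateral}. We may assume that $L$ is large. Put
\[
U=\Lambda_{L^\alpha}\cap\{0\le h\le L\},\qquad R=\lfloor L/\ell_1\rfloor+1,\qquad n=L^{2d+2},\qquad J=L^{2d+3}.
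\]
Call $x\in U$ an \emph{outlet} if an open path inside $(x+\Lambda_R)\cap\{h\ge h(x)\}$ joins $x$ to $\{h>L\}$. Let $A$ be the set of outlets, and let $V$ be the number of times $t<T_U$ at which $Z_t\in A$.

\step{Step 1: In every configuration, the walk makes few visits to outlets.}

For each outlet, choose a self-avoiding path as in the definition. Each path has at most $CL^d$ edges, and each edge belongs to at most $CL^d$ of the paths. Summing~\eqref{e:path} with $b=0$, we find that every $f$ vanishing off $U$ satisfies
\begin{equation}\label{e:poincare}
\mathcal E(f)\ge\delta\sum_{x\in A}m(x)f(x)^2,\qquad\text{where }\delta=cL^{-2d}.
\end{equation}

For $x,y\in A$, let $Q(x,y)$ be the $P^\omega_x$-probability that the first visit to $A$ after time $0$ occurs before $T_U$ and is at $y$. By path reversal, $Q$ is self-adjoint on $\ell^2(A,m)$. Given a function $g$ on $A$, let
\[
f(x)=E^\omega_x[g(Z_H);H<T_U],\qquad\text{where }H=\inf\{t\ge0:Z_t\in A\}.
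\]
Then $f=0$ off $U$ and $Pf=f$ on $U\setminus A$, while $f=g$ and $Pf=Qg$ on $A$. Therefore
\[
\langle g,(I-Q)g\rangle=\mathcal E(f)\ge\delta\langle g,g\rangle
\]
by~\eqref{e:poincare}. The entries of $Q$ are nonnegative, so $|\langle g,Qg\rangle|\le\langle|g|,Q|g|\rangle\le(1-\delta)\langle g,g\rangle$. Thus $\|Q\|\le1-\delta$. For $x\in A$, we obtain
\[
P^\omega_x[V>n]=(Q^n\one)(x)\le\Big(\frac{m(A)}{m(x)}\Big)^{1/2}(1-\delta)^n\le|U|^{1/2}e^{\lambda L-cL^2}.
\]
By the strong Markov property at $H$, the same bound holds for the walk started at $0$. Hence
\begin{equation}\label{e:few}
\PR[V>n]\le Ce^{-cL}.
\end{equation}

\step{Step 2: Lateral records are often outlets.}

Let $\mathcal U$ be the set of $u\in\{\pm e_1,\dots,\pm e_d\}$ with $h(u)\ge0$, and fix $u\in\mathcal U$. If $u=e_i$, let $\Gamma$ be the cube $[0,R]^d$. If $u=-e_i$, then $\ell_i=0$ and $i\ne1$, and we let $\Gamma$ be the reflection of this cube in the $i$-th coordinate. In both cases,
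\[
\Gamma\subseteq\{x:\ h(x)\ge0,\ 0\le x\cdot u\le R\},
\]
and $h>L$ on the face $\{x_1=R\}$ of $\Gamma$. Let $O$ be the event that an open path in $\Gamma$ joins $0$ to this face. An infinite path from $0$ in $\Z_+^d$ must reach one of the $d$ far faces of $[0,R]^d$. By symmetry and~\eqref{e:orthant}, $P_p[O]\ge\theta_+/d$.

For $1\le j\le J$, let $\rho_j$ be the first time $t$ at which $Z_t\cdot u=j(R+1)$. Say that trial $j$ succeeds if $Z_{\rho_j}+O$ occurs. This event depends only on edges that are not conditioned on when Lemma~\ref{l:fresh} is applied at time $\rho_j$, and that are all conditioned on at time $\rho_{j+1}$. The trials are therefore independent, each with success probability at least $\theta_+/d$. Since $n=J/L$, a binomial tail bound gives
\begin{equation}\label{e:many}
\PR[\rho_J<\infty,\text{ and at most $n$ of the $J$ trials succeed}]\le Ce^{-cJ}.
\end{equation}
Observe that, if $\rho_j<T_U$ and trial $j$ succeeds, then $Z_{\rho_j}$ is an outlet.

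\step{Step 3: Conclusion.}

Suppose that $x\in\R^d$ satisfies $x\cdot u\le0$ for all $u\in\mathcal U$. Then all its coordinates are nonpositive, and $x_i=0$ whenever $\ell_i=0$. If also $h(x)\ge0$, then $x=0$. By compactness and scaling,
\[
\max_{u\in\mathcal U}x\cdot u\ge c|x|\qquad\text{whenever }h(x)\ge0 .
\]
On the event in Proposition~\ref{p:lateral}, the point $Z_{T_U}$ lies in $\{h\ge0\}\setminus\Lambda_{L^\alpha}$. So some $u\in\mathcal U$ satisfies
\[
Z_{T_U}\cdot u\ge cL^{2d+5}>J(R+1),
\]
and for this $u$ we have $\rho_J<T_U$. Either more than $n$ trials succeed, in which case $V>n$, or the event in~\eqref{e:many} occurs. The proposition follows from~\eqref{e:few}, \eqref{e:many} and a union bound over $u$.\qed

\section{Percolation estimates}\label{s:perc}

We define $\zeta$ through finite clusters and prove Proposition~\ref{p:perc}(2). We then prove Proposition~\ref{p:perc}(1), separately for $d=2$ and for $d\ge3$, and deduce Proposition~\ref{p:zeta}.

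\subsection{The cost of a long finite cluster}

Put $\kappa=\min(p,1-p)^{2d}$, and let $y,y'$ satisfy $\phi(y),\phi(y')>0$. The events $F_y$ and $y+F_{y'}$ depend on the edges touching two slabs whose levels are $2\ell_1$ apart, so they are independent. Suppose that both occur. Open the edges $[y-e_1,y]$ and $[y,y+e_1]$, and close the other edges at $y$. This joins the two clusters and produces a configuration in $F_{y+y'}$. Only the $2d$ edges at $y$ were changed, so
\begin{equation}\label{e:super}
\phi(y+y')\ge\kappa\,\phi(y)\phi(y').
\end{equation}
We define
\begin{equation}\label{e:defzeta}
\zeta=\inf\Big\{\frac{-\log(\kappa\phi(y))}{h(y)}:\ \phi(y)>0\Big\}.
\end{equation}
This is finite, because $\phi(2e_1)\ge(1-p)^{2d}$. By~\eqref{e:super}, $\phi(ky)\ge(\kappa\phi(y))^k$ for all $k\ge1$, which gives Proposition~\ref{p:perc}(2). On the other hand, (B) gives $\phi(ky)\le Ce^{-ckh(y)}$, with constants that do not depend on $y$. Letting $k\to\infty$ shows that $\zeta\ge c>0$.

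The \emph{span} of a finite set is the difference between its largest and smallest levels. Let $\psi(t)$ be the probability that $K(0)$ is finite and has span at least $t$.

\begin{lemma}\label{l:span}
For $t\ge0$, we have $\psi(t)\le C(1+t)^{2d}e^{-\zeta t}$.
\end{lemma}

\begin{proof}
Suppose that $K(0)\subseteq\Lambda_r$ has span at least $t$. Let $x$ and $x'$ be vertices of $K(0)$ of smallest and largest level. Then $(x-e_1)+F_y$ occurs for $y=x'-x+2e_1$. By~\eqref{e:defzeta}, $\phi(y)\le\kappa^{-1}e^{-\zeta t}$. A union bound and (B) give $\psi(t)\le|\Lambda_r|^2\kappa^{-1}e^{-\zeta t}+Ce^{-cr}$. Now take $r$ to be a large constant multiple of $t$.
\end{proof}

\subsection{The case $d=2$}

Let $o=(\frac12,\frac12)$. For $z\in\Z^2$, let $\phi^*(z)$ be the probability that an open dual path joins $o$ to $o+z$.

\begin{lemma}\label{l:dual}
For every $z\in\Z^2$, we have $\phi^*(z)\le e^{-\zeta|h(z)|/2}$.
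\end{lemma}

\begin{proof}
By symmetry, we may assume that $h(z)>0$. Suppose that $\phi^*(z)>e^{-sh(z)}$ for some $s$, and let $\epsilon>0$. It suffices to show that $\zeta\le2s+\epsilon$.

By Harris' inequality, our assumption is preserved when $z$ is replaced by a positive integer multiple of itself. By Harris' inequality and uniqueness of the infinite cluster, $P_p[z\in K(0)]\ge P_p[\I]^2$ for every $z$. After passing to a large multiple, we thus have
\[
\phi^*(z)>e^{-sh(z)}\qquad\text{and}\qquad P_p[z\in K(0)]>e^{-\epsilon h(z)}.
\]
Choose $r\ge|z|$ so large that both inequalities remain true when the connecting paths are required to stay within distance $r$ of their starting points. Fix an integer $j$ with $j|z|>2r+2$, and let $z'$ be the rotation of $z$ by a right angle.

For an integer $k>2j$, consider the rectangle with corners $o\pm jz'$ and $o+kz\pm jz'$. Its boundary can be traversed in $2k+4j$ steps, each equal to $\pm z$ or $\pm z'$. We impose two conditions.
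\begin{enumerate}
\item The endpoints of each of these steps are joined by an open dual path that stays within distance $r$ of the starting point of the step.
\item For $j\le i<k-j$, an open path that stays within distance $r$ of $iz$ joins $iz$ to $(i+1)z$.
\end{enumerate}
By Harris' inequality and lattice symmetry, the conditions have probabilities at least $e^{-s(2k+4j)h(z)}$ and $e^{-\epsilon kh(z)}$ respectively. The points $iz$ in (2) lie inside the rectangle, at distance more than $2r+1$ from its boundary. So the two conditions involve disjoint sets of edges and are independent.

Each dual path in (1) lies, together with the corresponding straight step, in a disc that avoids $jz$. The concatenation of these paths therefore winds once around $jz$, as the boundary of the rectangle does. Hence $K(jz)$ is finite, and by (2) its span is at least $(k-2j)h(z)$. We conclude that
\[
\psi\big((k-2j)h(z)\big)\ge e^{-(s(2k+4j)+\epsilon k)h(z)}.
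\]
Letting $k\to\infty$ and applying Lemma~\ref{l:span}, we obtain $\zeta\le2s+\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:perc}(1) for $d=2$]
Let $\psi^*(t)$ be the probability that an open dual path from $o$ reaches a level of at most $h(o)-t$. Apply Lemma~\ref{l:dual} to the endpoints within a large constant multiple of $t$ from $o$, and (C) to the others. This gives $\psi^*(t)\le C(1+t)^2e^{-\zeta t/2}$.

Suppose that $\Trap_n$ occurs, with $n>1$. The finite connected set $K_n(0)$ is surrounded by a simple dual circuit, each edge of which crosses an edge that is closed or that has an endpoint in $\{h<-n\}$; see~\cite[Proposition 11.2]{Gr}. Since $K_n(0)\ne K(0)$, the set $K_n(0)$ meets $\{h<-n+1\}$, and so the circuit has a vertex in this half-plane. The circuit also crosses the positive $e_1$-axis, so it contains $o+ie_1$ for some integer $i\ge0$.

Follow the circuit from $o+ie_1$ in each direction until it first reaches a vertex in $\{h<-n+1\}$. The two resulting arcs are edge-disjoint. They cross only edges with both endpoints in $\{h\ge-n\}$, so they are open dual paths. By the BK inequality,
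\[
P_p[\Trap_n]\le\sum_{i\ge0}\psi^*(n-1+i\ell_1)^2\le Cn^4e^{-\zeta n}.\qedhere
\]
\end{proof}

\subsection{The case $d\ge3$}

For $W>0$, let $\mathcal S$ be the event that there is an infinite self-avoiding open path from $0$ whose other vertices all lie in $\{-W\le h\le-\ell_1\}$.

\begin{lemma}\label{l:slab}
Let $d\ge3$. There is $W$ such that $P_p[\mathcal S]>0$. For this $W$,
\[
\delta_M:=\sup_{V\subset\Z^d,\ M\le|V|<\infty}P_p[\,y+\mathcal S\text{ fails for every }y\in V]
\]
tends to zero as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathbb F=\{x\in\Z^d:0\le h(x)<2\ell_1\}$. Each lattice line parallel to $e_1$ meets $\mathbb F$ in two adjacent points. If $x$ is the one of smaller level, then $x+e_i\in\mathbb F$ for all $1\le i\le d$. Thus $\mathbb F$ is connected. Call the line open if the $d$ edges $[x,x+e_i]$ are open. The open lines form an independent site percolation on $\Z^{d-1}$ with parameter $p^d$, and an infinite cluster of open lines yields an infinite open cluster in $\mathbb F$. As $d-1\ge2$, it follows that $p_c(\mathbb F)<1$.

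By (A) and translation invariance, there is $W_0$ such that $0$ is connected to infinity within $\{|h|\le W_0\}$ with positive probability. Translate this event by $-je_1$, where $j\ell_1\ge W_0+\ell_1$, and require also that the segment from $0$ to $-je_1$ be open. By Harris' inequality, $P_p[\mathcal S]>0$ for $W=W_0+j\ell_1$.

Approximating $\mathcal S$ by events that depend on finitely many edges, we see that $\operatorname{Cov}(\one_{\mathcal S},\one_{y+\mathcal S})\to0$ as $|y|\to\infty$. Chebyshev's inequality for $\sum_{y\in V}\one_{y+\mathcal S}$ gives, for every $r$,
\[
\delta_M\le P_p[\mathcal S]^{-2}\Big(\frac{|\Lambda_r|}{M}+\sup_{y\notin\Lambda_r}|\operatorname{Cov}(\one_{\mathcal S},\one_{y+\mathcal S})|\Big).
\]
Let $M\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:perc}(1) for $d\ge3$]
Fix $\epsilon\in(0,1)$, and choose $M$ so that $\delta_M^{\epsilon/W}\le e^{-\zeta}$. Put $J=\lfloor\epsilon n/W\rfloor$ and $t_i=(1-\epsilon)n+iW$ for $0\le i\le J$. Let $\mathcal F_i$ be the $\sigma$-field generated by the edges with both endpoints in $\{h\ge-t_i\}$, and let
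\[
V_i=\{y\in K_{t_i}(0):\ h(y)<-t_i+\ell_1\}.
\]
The set $V_i$ is $\mathcal F_i$-measurable. It contains every vertex of $K_{t_i}(0)$ that has a neighbor in $\{h<-t_i\}$. For $0\le i<J$, define
\begin{align*}
\mathrm{Wide}_i&=\{M\le|V_i|<\infty,\text{ and }y+\mathcal S\text{ fails for every }y\in V_i\},\\
\mathrm{Narrow}_i&=\{K_{t_i}(0)\text{ is finite and }1\le|V_i|<M\}.
\end{align*}
Suppose that $\Trap_n$ occurs, and let $i<J$. Then $K_{t_i}(0)$ is finite and $V_i$ is nonempty. Moreover, $y+\mathcal S$ fails for every $y\in V_i$, since otherwise $K_n(0)$ would be infinite. So either all the events $\mathrm{Wide}_i$ occur, or some $\mathrm{Narrow}_i$ does.

For $y\in V_i$, the event $y+\mathcal S$ depends only on edges that lie in $\{h\ge-t_{i+1}\}$ and have an endpoint in $\{h<-t_i\}$. Hence $\mathrm{Wide}_i\in\mathcal F_{i+1}$ and $P_p[\mathrm{Wide}_i\mid\mathcal F_i]\le\delta_M$. The probability that all the events $\mathrm{Wide}_i$ occur is thus at most $\delta_M^J$.

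On $\mathrm{Narrow}_i\in\mathcal F_i$, at most $2dM$ edges join $V_i$ to $\{h<-t_i\}$. Given $\mathcal F_i$, they are all closed with probability at least $(1-p)^{2dM}$. If they are, then $K(0)=K_{t_i}(0)$ is finite and has span at least $(1-\epsilon)n-1$. Altogether,
\[
P_p[\Trap_n]\le\delta_M^J+J(1-p)^{-2dM}\,\psi\big((1-\epsilon)n-1\big).
\]
By the choice of $M$ and Lemma~\ref{l:span}, $\limsup n^{-1}\log P_p[\Trap_n]\le-(1-\epsilon)\zeta$. Now let $\epsilon\to0$.
\end{proof}

\subsection{The backtrack exponent}

\begin{proof}[Proof of Proposition~\ref{p:zeta}]
Since $\BK$ vanishes off $K_\infty$, we have $\mathbf P_p[\BK(0)>n]=P_p[\BK(0)>n]/P_p[\I]$. The upper bound follows from Proposition~\ref{p:perc}(1), because $\{\BK(0)>n\}\subseteq\Trap_n$.

For the lower bound, suppose that $F_y'$ occurs and that $0$ is connected to infinity within $-\Z_+^d$. This orthant lies in $\{h\le0\}$, so the two events are independent. When both occur, $y-e_1\in K_\infty$, and every infinite self-avoiding open path from $y-e_1$ passes through $0$. By translation invariance and~\eqref{e:orthant},
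\[
P_p[\BK(0)\ge h(y)-\ell_1]\ge p\,\theta_+\,\phi(y).
\]
Take $y$ as in Proposition~\ref{p:perc}(2), and apply this bound to $ky$ with $k=\lceil(n+2)/h(y)\rceil$. We obtain
\[
\liminf_{n\to\infty}n^{-1}\log P_p[\BK(0)>n]\ge-(\zeta+\epsilon).
\]
As $\epsilon>0$ is arbitrary, Proposition~\ref{p:zeta} holds with the value of $\zeta$ in~\eqref{e:defzeta}. This also completes the proof of Proposition~\ref{p:perc}.
\end{proof}

\end{document}
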